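\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\title[Adjoint bundles on ruled surfaces]{On the normal generation of adjoint bundles on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{teo}{Theorem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tC}{\widetilde{C}}
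\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\brho}{\bar{\rho}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
If $A$ is an ample divisor on a geometrically ruled surface $X$, then $K_X+mA$ is normally generated for $m \geq 5$, by a theorem of Butler \cite{Bu94}. Mukai's conjecture predicts the same for $m=4$. In this paper we prove this prediction over a base curve of arbitrary genus. To this end we classify the line bundles of fibre degree at least $2$ on the ruled surface of a stable bundle which lie on the boundary of Butler's range and are not normally generated. They occur over every hyperelliptic curve, and a parity obstruction prevents them from being of the form $K_X+4A$.
\end{abstract}
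\maketitle
\tableofcontents

\section{Introduction}
An ample line bundle $L$ on a projective variety is \emph{normally generated} if the maps $\Sym^k H^0(L) \longrightarrow H^0(L^{\otimes k})$ are all surjective. On a curve of genus $g$ this holds when $\deg L \geq 2g+1$, by the theorem of Castelnuovo, Mattuck and Mumford. In degree $2g$ there are two sources of exceptions: the bundle may fail to be very ample, or the curve may be hyperelliptic; see \cite{LM85}, \cite{GL86}.

For an ample divisor $A$ on a surface $X$, Reider's theorem \cite{Rei88} shows that $K_X+4A$ is very ample, and Mukai conjectured that it is normally generated. More generally, he conjectured that $K_X+(p+4)A$ satisfies property $N_p$; in the strongest form one may also add a nef divisor. Ein and Lazarsfeld treated the case where $A$ is very ample \cite{EL93}, and Bangere and Lacini the case where $A$ is base point free \cite{BL25}. For surfaces with numerically trivial canonical class, see \cite{GP99} and \cite{AKL19}. Recently Caucci and Park disproved the strong form: they found a product of an elliptic curve and a curve of genus $2$ on which $K_X+5A$ is not normally generated, although $K_X+4A$ is \cite{CP26}. So the answer depends on the class of surfaces under consideration.

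Here we consider a geometrically ruled surface $\pi \colon X=\bP(E) \longrightarrow C$ over a curve of genus $g$. The basic result is the following, where $\mu^-$ denotes the minimal slope of a quotient bundle.
\begin{teo}[Butler]
Let $L$ be a line bundle on $X$, of positive degree on the fibres, such that $\mu^-(\pi_*L)>2g$. Then $L$ is normally generated. In particular $K_X+mA$ is normally generated for any ample $A$ and any $m \geq 5$.
\end{teo}
For $L=K_X+4A$ one only has $\mu^-(\pi_*L) \geq 2g$. Equality occurs whenever $E$ is stable of odd degree, for infinitely many numerical classes of ample divisors $A$. For $g=1$ this case is covered by the work of Homma \cite{Ho82}; see also \cite{GP96}. The syzygies of ruled varieties of higher genus were studied further by E. Park \cite{Pa06}, but to our knowledge the normal generation of $K_X+4A$ has remained open for every $g \geq 2$. Our main result settles it (cf. Theorem \ref{mukai}).
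\begin{teoA}
Let $X$ be a geometrically ruled surface over a curve of any genus. If $A_1, \ldots, A_4$ are ample divisors and $B$ is a nef divisor on $X$, then
\begin{displaymath}
K_X+A_1+A_2+A_3+A_4+B
\end{displaymath}
is normally generated. In particular $K_X+mA$ is normally generated for any ample $A$ and any $m \geq 4$.
\end{teoA}
The number $4$ is optimal for every $g \geq 1$ (Remark \ref{sharp}). Theorem A is deduced from an analysis of the boundary case of Butler's theorem (cf. Theorem \ref{boundary}).
\begin{teoB}
Assume that $g \geq 2$ and that $E$ is stable. Let $L$ be a line bundle on $X$, of degree at least $2$ on the fibres, such that $\mu(\pi_*L)=2g$. Then $L$ fails to be normally generated if and only if the following three conditions hold:
\begin{enumerate}
\item $C$ is hyperelliptic;
\item the hyperelliptic involution lifts to an involution of $X$ with finitely many fixed points;
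\item $L \cong -K_{X/C}+g\,\pi^*H$, where $H$ is the $g^1_2$ of $C$.
\end{enumerate}
\end{teoB}
Condition $(2)$ forces $\deg E$ to be even (Lemma \ref{parity}), and this gives Theorem A. The exceptions do exist (cf. Theorem \ref{examples}).
\begin{teoC}
Over every hyperelliptic curve of genus $g \geq 2$ there is a geometrically ruled surface $X$, carrying a divisor $N$ with $N^2=16$ and $ND \geq 4$ for all curves $D \subset X$, such that $K_X+N$ is very ample but not normally generated.
\end{teoC}
These inequalities are the ones satisfied by $N=4A$. Hence Theorem A cannot be deduced from them by a numerical criterion in the style of Reider.

The paper has three parts. In Part \ref{part:obs} we attach to a linear form on $H^0(X, 2L)$ vanishing on all products an extension of vector bundles on $C$. This is the method used by Green and Lazarsfeld for line bundles on curves \cite{GL86}. We prove that the extension does not split over any subbundle of slope $2g$ (Proposition \ref{nondeg}).

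Part \ref{part:boundary} contains the proof of Theorem B. If $C$ is not hyperelliptic, the extension is extremal for Clifford's inequality. This produces a linear system on $X$ with so many base points that its general member contradicts Clifford's theorem. If $C$ is hyperelliptic, we show that the linear form is supported on the fibres over the Weierstrass points, and we determine when it exists by means of the unitary monodromy of $X$. In Part \ref{part:adjoint} we deduce Theorems A and C.

Our results concern only the case $p=0$ of Mukai's conjecture. We do not know whether $K_X+(p+4)A$ satisfies $N_p$ for $p \geq 1$ when $E$ is stable of odd degree, and we do not treat blown-up ruled surfaces.

\bigskip
\noindent \textbf{Notations and conventions.} We work over $\bC$. The curve $C$ is smooth, connected and projective, of genus $g$, and $K$ is its canonical bundle. For a vector bundle $F$ on $C$ we write $\mu(F)=\deg F/\rk F$, and $\mu^+(F)$, $\mu^-(F)$ are the largest and the smallest slope in its Harder--Narasimhan filtration. We use freely the following standard facts: tensor products of semistable bundles are semistable; semistable bundles of a given slope form an abelian category; the polystable ones are its semisimple objects. The bundle $E$ has rank $2$, and $\pi_*\mO_X(1)=E$. Line bundles on $X$ are written additively, $K_{X/C}=K_X-\pi^*K$, and $\equiv$ is numerical equivalence.

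\part{Obstructions to normal generation on a ruled surface} \label{part:obs}

\section{Vector bundles on curves} \label{curves}
We need two known results.
\begin{theorem}[Butler] \label{butler}
If $F_1$, $F_2$ are vector bundles on $C$ with $\mu^-(F_1) \geq 2g$ and $\mu^-(F_2)>2g$, then the map $H^0(F_1) \otimes H^0(F_2) \longrightarrow H^0(F_1 \otimes F_2)$ is surjective.
\end{theorem}
\begin{proof}
See \cite{Bu94}.
\end{proof}
The second is Clifford's theorem for vector bundles. The inequality is due to Xiao (see \cite{BGN97}) and the case of equality to Re \cite{Re98}. We recall the proof, in the form that we use.
\begin{lemma} \label{clifford}
Assume that $g \geq 3$ and that $C$ is not hyperelliptic. If $F$ is stable and $-2<\mu(F)<2g$, then
\begin{displaymath}
h^0(F) \leq \tfrac{1}{2}\deg F+\rk F,
\end{displaymath}
with equality only for $F \cong \mO_C$ and $F \cong K$.
\end{lemma}
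\begin{proof}
If $h^0(F)=0$ or $h^1(F)=0$, the inequality is strict by the bounds on $\mu(F)$. So we assume that both are positive, which gives $0 \leq \mu(F) \leq 2g-2$. For $n:=\rk F=1$ the statement is the classical one. We argue by induction on $n$.

Let $n \geq 2$. Among the non-zero proper subbundles of maximal slope, choose one of minimal rank, say $F_1$, and put $F_2=F/F_1$. Then $F_1$ is stable, and $\mu(F_1) \geq 0$ because $F$ has a section. Every proper subbundle of $F_2$ has slope at most $\mu(F_1)<\mu(F_2)$, so $F_2$ is stable too. The kernel of a non-zero map $F \longrightarrow K$ shows that $(n-1)\mu(F_1) \geq \deg F-(2g-2)$. Hence
\begin{displaymath}
\deg F_2 \leq 2g-2+(\rk F_2-1)\mu(F_1) \leq (2g-2)\rk F_2.
\end{displaymath}
The inductive hypothesis applies to $F_1$ and $F_2$, and gives the inequality for $F$. If equality holds, then $F_1 \cong \mO_C$, $F_2 \cong K$, and all sections of $K$ lift to $F$. The extension class in $H^0(K^2)^*$ then vanishes on the image of $H^0(K) \otimes H^0(K)$. By Noether's theorem it is zero, contradicting the stability of $F$.
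\end{proof}

\section{Ruled surfaces} \label{ruled}
Let $f$ be the class of a fibre of $X=\bP(E)$, and let $h$ be the rational class $c_1(\mO_X(1))-\mu(E)f$. Then
\begin{displaymath}
h^2=f^2=0, \qquad hf=1, \qquad K_X \equiv -2h+(2g-2)f.
\end{displaymath}
If $N \equiv yh+zf$ with $y \geq 0$, then $\pi_*N$ is a twist of $\Sym^yE$, of rank $y+1$ and slope $z$, and $H^i(X,N)=H^i(C,\pi_*N)$. For two such line bundles the multiplication map
\begin{equation} \label{CG}
\pi_*N \otimes \pi_*N' \longrightarrow \pi_*(N+N')
\end{equation}
is a split surjection, by the Clebsch--Gordan formula.
\begin{lemma} \label{basic}
Assume that $E$ is stable, and let $N \equiv yh+zf$.
\begin{enumerate}
\item If $y \geq 0$, then $\pi_*N$ is polystable. If moreover $z>2g-2$, then $H^1(X,N)=0$.
\item If $H^0(X,N) \neq 0$, then $y \geq 0$ and $z \geq 0$.
\item An irreducible curve $T \equiv yh$ is smooth and \'etale over $C$, of degree $y \geq 2$.
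\end{enumerate}
\end{lemma}
\begin{proof}
Symmetric powers of a stable bundle are polystable, by the theorem of Narasimhan and Seshadri \cite{NS65}. This gives $(1)$ and $(2)$. In $(3)$, adjunction gives $2p_a(T)-2=y(2g-2)$. The Hurwitz formula for the normalization of $T$ then shows that $T$ is smooth and \'etale over $C$. If $y=1$, then $\pi_*\mO_X(T)$ is a stable bundle of rank $2$ and degree $0$ with a non-zero section, which is impossible.
\end{proof}

\section{The extension attached to an obstruction} \label{extension}
From now until the end of Part \ref{part:boundary} we assume that
\begin{equation} \label{setting}
g \geq 2, \qquad E \textrm{ is stable}, \qquad L \equiv ah+2gf, \qquad a \geq 2.
\end{equation}
The bundle $L$ is ample by \cite[V.2.21]{Ha77}. By Theorem \ref{butler} and the splitting of (\ref{CG}), the map $H^0(L) \otimes H^0(kL) \longrightarrow H^0((k+1)L)$ is surjective for all $k \geq 2$. So only the case $k=1$ is in question.
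\begin{definition}
An \emph{obstruction} is a non-zero linear form $\xi$ on $H^0(X,2L)$ which vanishes on the image of $H^0(L) \otimes H^0(L)$.
\end{definition}
Thus $L$ is normally generated if and only if there is no obstruction. Put
\begin{displaymath}
P=L-\pi^*K \equiv ah+2f, \qquad U=\pi_*P, \qquad r=a+1.
\end{displaymath}
The bundle $U$ is polystable of rank $r$ and slope $2$, and $\pi_*L=K \otimes U$. Composing an obstruction $\xi$ with (\ref{CG}), we get a symmetric class
\begin{displaymath}
\txi \in H^0(K^2 \otimes U \otimes U)^*=H^1(K^{-1} \otimes U^* \otimes U^*)=\Ext^1(K \otimes U, U^*),
\end{displaymath}
hence an extension
\begin{equation} \label{G}
0 \longrightarrow U^* \longrightarrow G \longrightarrow K \otimes U \longrightarrow 0.
\end{equation}
The symmetry of $\txi$ implies $G \cong K \otimes G^*$. The coboundary $H^0(K \otimes U) \longrightarrow H^1(U^*)=H^0(K \otimes U)^*$ is the bilinear form $(s,t) \mapsto \xi(st)$, so it is zero. Since $H^0(U^*)=0$, we obtain
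\begin{equation} \label{extremal}
h^0(G)=h^0(K \otimes U)=(g+1)r=\tfrac{1}{2}\deg G+\rk G.
\end{equation}

Given a map of vector bundles $U' \longrightarrow U$, we say that $\xi$ \emph{splits over} $U'$ if $K \otimes U' \longrightarrow K \otimes U$ lifts to $G$. By Serre duality, this happens exactly when $\xi$ vanishes on the image of
\begin{displaymath}
H^0(C,K^2 \otimes U' \otimes U) \longrightarrow H^0(X,2L).
\end{displaymath}
\begin{proposition} \label{nondeg}
An obstruction does not split over any non-zero subbundle $U_0 \subset U$ of slope $2$.
\end{proposition}
\begin{proof}
Suppose that $\xi$ splits over $U_0$. Let $Z \equiv yh+zf$ be the largest effective divisor such that $\pi^*U_0 \longrightarrow P$ factors through $P-Z$. Then $y \leq a$, and $U_0$ is contained in the semistable bundle $\pi_*(P-Z)$ of slope $2-z$. Hence $z=0$. By Lemma \ref{basic}$(2)$, every component of $Z$ is numerically a multiple of $h$.

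On a general fibre, $U_0$ cuts out a base point free linear system of degree $a-y \leq a$. Its product with $H^0(\mO_{\bP^1}(a))$ is the whole of $H^0(\mO_{\bP^1}(2a-y))$; this is clear for $y=a$, and follows from the base point free pencil trick otherwise. Therefore
\begin{displaymath}
U_0 \otimes U \longrightarrow \pi_*(2P-Z)
\end{displaymath}
is a generically surjective map of semistable bundles of slope $4$. So it is surjective, and its kernel is zero or semistable of slope $4$. After tensoring with $K^2$ it is surjective on global sections. Consequently $\xi$ vanishes on $H^0(2L-Z) \subset H^0(2L)$.

Choose a minimal effective divisor $Z' \leq Z$ such that $\xi$ vanishes on $H^0(2L-Z')$. As $\xi \neq 0$, we can write $Z'=Z''+T$ with $Z'' \geq 0$ and $T \equiv dh$ irreducible. By Lemma \ref{basic}, the curve $T$ is smooth, $d \geq 2$, and $H^1(L-T)=H^1(L-Z')=0$. Hence all sections of $L|_T$ and of $(L-Z'')|_T$ extend to $X$. Both bundles have degree
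\begin{displaymath}
2gd=2g(T)+2d-2>2g(T).
\end{displaymath}
By Theorem \ref{butler}, applied on $T$, every section of $2L-Z''$ is the sum of an element of $H^0(L) \cdot H^0(L-Z'')$ and of a section of $2L-Z'$. So $\xi$ vanishes on $H^0(2L-Z'')$, contradicting the minimality of $Z'$.
\end{proof}
\begin{corollary} \label{slopes}
We have $\mu^+(G)<2g$ and $\mu^-(G)>-2$.
\end{corollary}
\begin{proof}
Sequence (\ref{G}) gives $\mu^+(G) \leq 2g$. Suppose that $G_0 \subset G$ is semistable of slope $2g$. The kernel of $G_0 \longrightarrow K \otimes U$ is zero or of slope $2g$; being contained in $U^*$, it is zero. So $G_0$ maps isomorphically onto $K \otimes U_0$ for a subbundle $U_0$ of slope $2$, contradicting Proposition \ref{nondeg}. The second inequality follows from $G \cong K \otimes G^*$.
\end{proof}

\part{Line bundles of slope $2g$} \label{part:boundary}

\section{Statement of the result} \label{statement}
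If $C$ is hyperelliptic, we denote by $\iota$ its hyperelliptic involution and by $H$ the line bundle of the $g^1_2$.
\begin{definition}
The pair $(X,L)$ is \emph{exceptional} if $C$ is hyperelliptic, $\iota$ lifts to an involution of $X$ with finitely many fixed points, and $L \cong -K_{X/C}+g\,\pi^*H$.
\end{definition}
\begin{theorem} \label{boundary}
Under the assumptions $(\ref{setting})$, the bundle $L$ is normally generated if and only if $(X,L)$ is not exceptional.
\end{theorem}
This is the combination of Propositions \ref{nonhyp}, \ref{hyp} and \ref{converse} below.

\section{The case where $C$ is not hyperelliptic} \label{sec:nonhyp}
In this section $C$ is not hyperelliptic, so $g \geq 3$. We suppose that an obstruction $\xi$ exists, and derive a contradiction. Put
\begin{displaymath}
N=2L-P \equiv ah+(4g-2)f.
\end{displaymath}
\begin{lemma} \label{system}
We have $\mu^+(G)=2g-2$. Moreover, there is a subspace $S \subset H^0(X,P)$ of dimension $r$ such that $\xi$ vanishes on $S \cdot H^0(X,N)$.
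\end{lemma}
\begin{proof}
Refine the Harder--Narasimhan filtration of $G$ to a filtration with stable quotients. By Corollary \ref{slopes}, Lemma \ref{clifford} applies to each quotient, and by (\ref{extremal}) each of them gives equality. So they are all isomorphic to $K$ or to $\mO_C$. Since $\deg G=(2g-2)r$, each type occurs $r$ times. Thus the first step $G_1$ of the Harder--Narasimhan filtration has rank $r$ and slope $2g-2$.

We have $h^0(G_1) \leq gr$ and $h^0(G/G_1) \leq r$, so (\ref{extremal}) gives $h^0(G_1)=gr$. Equivalently, $h^0(K \otimes G_1^*)=r$. A semistable bundle of degree $0$ and rank $r$ with $r$ independent sections is trivial, hence $G_1 \cong K^{\oplus r}$.

Let $S=\Hom(K,G_1)$. Since $\Hom(K,U^*)=0$, this space injects into $\Hom(K,K \otimes U)=H^0(X,P)$. By construction $\xi$ splits over $S \otimes \mO_C \longrightarrow U$, and this is the last assertion.
\end{proof}
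Let $\mI \subset \mO_X$ be the base ideal of $S$. Write $\mI=\mJ \otimes \mO_X(-Y)$, where $Y \equiv yh+zf$ is the fixed divisor and $\mJ$ has finite colength. We put $P'=P-Y$, and also regard $S$ as a subspace of $H^0(P')$.
\begin{lemma} \label{baseideal}
The form $\xi$ vanishes on $H^0(X,\mI(2L))$.
\end{lemma}
\begin{proof}
We prove that $H^0(\mI(2L))=S \cdot H^0(N)$. Choose $s_1,s_2 \in S \subset H^0(P')$ whose common zero scheme $Z$ is finite (possibly empty), and consider the Koszul complex
\begin{equation} \label{koszul}
0 \longrightarrow \mO_X(-2P') \longrightarrow \mO_X(-P')^{\oplus 2} \longrightarrow \mI_Z \longrightarrow 0.
\end{equation}
Since $y,z \geq 0$ and $N-P' \equiv yh+(4g-4+z)f$, Lemma \ref{basic} gives $H^1(N-P')=0$. The coefficient of $f$ in $K_X-N+2P'$ is $4-2g-2z<0$, so $H^2(N-2P')=0$ by Serre duality. Twisting (\ref{koszul}) by $N+P'$ and by $N$ we obtain
\begin{equation} \label{two}
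H^0(\mI_Z(N+P'))=s_1H^0(N)+s_2H^0(N), \qquad H^1(\mI_Z(N))=0.
\end{equation}

Now let $t$ be a section of $\mI(2L)=\mJ(N+P')$. As $Z$ is finite and $S$ generates $\mJ(P')$, the restriction $t|_Z$ belongs to $S \cdot H^0(N|_Z)$. By the second equality in (\ref{two}), there is $t' \in S \cdot H^0(N)$ with $t'|_Z=t|_Z$. By the first one, $t-t' \in S \cdot H^0(N)$.
\end{proof}
\begin{lemma} \label{length}
The system $S$ is complete on a general fibre of $\pi$. Moreover $Y \equiv zf$ with $0 \leq z \leq 2$, and
\begin{displaymath}
\mathrm{length}(\mO_X/\mJ) \geq (a+1)(2-z).
\end{displaymath}
\end{lemma}
\begin{proof}
Let $U'=\pi_*(\mI(P)) \subset U$. Multiplication sends $K^2 \otimes U' \otimes U$ into $\pi_*(\mI(2L))$, so $\xi$ splits over $U'$ by Lemma \ref{baseideal}. Hence $K \otimes U'$ embeds in $G$, and Lemma \ref{system} gives $\mu^+(U') \leq 0$.

The image of $S \otimes \mO_C \longrightarrow U'$ is globally generated and has degree at most $0$, so it is trivial. It has at least $r$ independent sections, so its rank is $r$. It follows that $U' \cong S \otimes \mO_C$. In particular $S$ is complete on a general fibre, and $Y$ is a sum of $z$ fibres. We have $z \leq 2$ because $P'$ is effective. Finally, $\pi_*P'$ has degree $(a+1)(2-z)$, and the inequality follows from the exact sequence
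\begin{displaymath}
0 \longrightarrow U' \longrightarrow \pi_*P' \longrightarrow \pi_*(P' \otimes \mO_X/\mJ). \qedhere
\end{displaymath}
\end{proof}
\begin{proposition} \label{nonhyp}
If $C$ is not hyperelliptic, then $L$ is normally generated.
\end{proposition}
\begin{proof}
Keep the notation above. Let $X' \longrightarrow X$ be a sequence of blow-ups resolving the base points of $S \subset H^0(P')$. Let $M$ be the movable part and $\varphi \colon X' \longrightarrow \bP^a$ the morphism defined by $S$. The local intersection numbers of two members of $S$ at the base points add up to at least the length of $\mO_X/\mJ$. Since $P'^2=2a(2-z)$, Lemma \ref{length} gives
\begin{equation} \label{Msquare}
0 \leq M^2 \leq (a-1)(2-z) \leq 2(a-1).
\end{equation}
We distinguish two cases.

\smallskip
\noindent \emph{The case $M^2>0$.} By Bertini's theorem, a general member $D$ of the movable system is a smooth irreducible curve. It has degree $a$ over $C$, so
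\begin{displaymath}
2g(D)-2 \geq a(2g-2)>M^2.
\end{displaymath}
On the other hand $h^0(D,M|_D) \geq a \geq \frac{1}{2}M^2+1$ by (\ref{Msquare}). By Clifford's theorem $D$ is hyperelliptic. The ratios of holomorphic differentials on $D$ therefore lie in a rational subfield of $\bC(D)$. But the ratios of those pulled back from $C$ generate $\bC(C)$. This contradicts L\"uroth's theorem.

\smallskip
\noindent \emph{The case $M^2=0$.} The image of $\varphi$ is then a curve. By Lemma \ref{length}, $\varphi$ embeds a general fibre of $\pi$ as a rational normal curve, which must be the whole image. So $\varphi$ factors through a morphism $X' \longrightarrow \bP^1$ which is an isomorphism on the general fibre of $\pi$. The corresponding pencil on $X$ has a class $\Phi$ with $a\Phi \equiv P'$.

The bundle $E'=\pi_*\mO_X(\Phi)$ is a twist of $E$, of slope $(2-z)/a \leq 1$, and the pencil gives a generically bijective map $\mO_C^{\oplus 2} \longrightarrow E'$. If this map is an isomorphism, then $E'$ is trivial. Otherwise a non-zero section of $E'$ vanishes at some point, and $E'$ has a line subbundle of degree at least $1$. Both alternatives contradict the stability of $E$.
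\end{proof}

\section{The case where $C$ is hyperelliptic} \label{sec:hyp}
Now let $C$ be hyperelliptic, and let $W$ be the sum of its $2g+2$ Weierstrass points. Put
\begin{displaymath}
F=U^* \otimes H, \qquad \mH=(\pi_*(2P))^* \otimes H^2 \subset F \otimes F,
\end{displaymath}
the inclusion being dual to (\ref{CG}). These bundles are polystable of degree $0$, and $F \otimes F=\mH \oplus \mH'$ for a suitable $\mH'$. Since $\mO_C(W) \cong K \otimes H^2$, we have
\begin{equation} \label{hankelclass}
H^0(X,2L)^*=H^1(\mH(-W)) \subset H^1(F \otimes F(-W)).
\end{equation}
This inclusion is the map $\xi \mapsto \txi$ of Section \ref{extension}.

\subsection{The monodromy}
Let $\tC$ be the universal cover of $C$, with deck group $\Pi$. The lifts to $\tC$ of the identity and of $\iota$ form a Fuchsian group
\begin{displaymath}
\tPi=\langle \, \tau_1, \ldots, \tau_{2g+2} \; | \; \tau_i^2=1, \; \tau_1 \cdots \tau_{2g+2}=1 \, \rangle,
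\end{displaymath}
containing $\Pi$ with index $2$. Here $\tau_i$ fixes a point over the $i$-th Weierstrass point. Every involution of $\tPi$ lies outside $\Pi$ and fixes a point over $W$. For any given involution $\tau$, the elements $\tau_i\tau$ generate $\Pi$.

By \cite{NS65}, the stable bundle $E$ carries a projectively flat unitary connection. Hence
\begin{displaymath}
X=(\tC \times \bP^1)/\Pi
\end{displaymath}
for a representation $\brho \colon \Pi \longrightarrow PU(2)$ whose image has no fixed point on $\bP^1$. Correspondingly, $F$ is the flat bundle of a unitary representation $\rho$ of $\Pi$ on
\begin{displaymath}
\bV=H^0(\bP^1,\mO(a))^*,
\end{displaymath}
where $\rho(\gamma)$ is induced by $\brho(\gamma)$ up to a scalar. The subbundle $\mH$ corresponds to the space of \emph{Hankel tensors}
\begin{displaymath}
\bH=H^0(\bP^1,\mO(2a))^* \subset \bV \otimes \bV.
\end{displaymath}
Recall that holomorphic sections of a flat unitary bundle on $C$ are parallel.

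Suppose that $\brho(\gamma) \neq 1$. Choose a coordinate $x$ on $\bP^1$ in which $\brho(\gamma)$ is a multiplication, and let $e_0, \ldots, e_a$ be the basis of $\bV$ dual to $1,x, \ldots, x^a$. We call it a basis \emph{adapted to} $\gamma$. Each $e_i$ is an eigenvector of $\rho(\gamma)$, and the eigenvalues satisfy $\lambda_i \neq \lambda_{i+1}$. The vectors $e_0$ and $e_a$ are the evaluations at the two fixed points of $\brho(\gamma)$.
\begin{lemma} \label{hankel}
Suppose that $\brho(\gamma) \neq 1$, and let $\bV^{\lambda}$ be an eigenspace of $\rho(\gamma)$. Then
\begin{displaymath}
\bH \cap (\bV^{\lambda} \otimes \bV^{\lambda}) \subset \langle e_0 \otimes e_0, \; e_a \otimes e_a \rangle.
\end{displaymath}
Moreover, the space $\bV^{\Pi}$ of invariants satisfies $\bH \cap (\bV^{\Pi} \otimes \bV^{\Pi})=0$.
\end{lemma}
\begin{proof}
A Hankel tensor has the form $\beta=\sum c_{i+j} \, e_i \otimes e_j$. If $c_k \neq 0$ with $0<k<2a$, then $\beta$ involves two terms $e_i \otimes e_j$ and $e_{i+1} \otimes e_{j-1}$. As $\lambda_i \neq \lambda_{i+1}$, it does not belong to $\bV^{\lambda} \otimes \bV^{\lambda}$. This proves the first claim.

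By the first claim, a Hankel tensor in $\bV^{\Pi} \otimes \bV^{\Pi}$ is of the form $c_0 \, e_0 \otimes e_0+c_{2a} \, e_a \otimes e_a$. If it is non-zero, then $e_0$ or $e_a$ lies in $\bV^{\Pi}$, and $\brho(\Pi)$ has a fixed point on $\bP^1$. This is impossible.
\end{proof}

\subsection{Reduction to the Weierstrass fibres}
In $C \times C$, let $\Delta$ be the diagonal and $\Gamma=\{(\iota x,x)\}$. We identify both curves with $C$ by the second projection. They meet transversally along $W$, and $\Delta+\Gamma \in |H \boxtimes H|$. So we have an exact sequence
\begin{displaymath}
0 \longrightarrow U^* \boxtimes U^* \longrightarrow (F \boxtimes F)(-\Gamma) \longrightarrow F \otimes F(-W) \longrightarrow 0,
\end{displaymath}
whose last term is supported on $\Delta$. Its coboundary $H^1(F \otimes F(-W)) \longrightarrow H^2(U^* \boxtimes U^*)$ is Serre dual to the multiplication map of $K \otimes U$. Therefore:
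\begin{itemize}
\item[$(*)$] the obstructions are the non-zero elements of $H^1(\mH(-W))$ which lie in the image of the restriction map $H^1((F \boxtimes F)(-\Gamma)) \longrightarrow H^1(F \otimes F(-W))$.
\end{itemize}
We also use the sequence
\begin{equation} \label{seqGamma}
0 \longrightarrow (F \boxtimes F)(-\Gamma) \longrightarrow F \boxtimes F \longrightarrow (F \boxtimes F)|_{\Gamma}=\iota^*F \otimes F \longrightarrow 0
\end{equation}
and its restriction to $\Delta$, namely
\begin{equation} \label{seqW}
0 \longrightarrow F \otimes F(-W) \longrightarrow F \otimes F \longrightarrow (F \otimes F)|_W \longrightarrow 0.
\end{equation}
Let $\partial$ be the coboundary of (\ref{seqW}).
\begin{lemma} \label{sigma}
If an obstruction exists, then there are sections $\sigma \in H^0(\iota^*F \otimes F)$ and $Q \in H^0(F \otimes F)$ such that:
\begin{enumerate}
\item $\sigma(w)-Q(w) \in \mH_w$ for every Weierstrass point $w$;
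\item $\sigma$ is a non-degenerate tensor at every point of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be an obstruction. By $(*)$ we can lift $\txi$ to a class $\eta \in H^1((F \boxtimes F)(-\Gamma))$. We first show that its image $\bar{\eta} \in H^1(F \boxtimes F)$ is zero.

Write $F=F_0 \oplus F_1$, where $F_0=\bV^{\Pi} \otimes \mO_C$ and $H^0(F_1)=0$. By the K\"unneth formula $H^1(F_1 \boxtimes F_1)=0$, and restriction to $\Gamma$ is injective on $H^1(F_0 \boxtimes F_1)$ and on $H^1(F_1 \boxtimes F_0)$. Now $\bar{\eta}|_{\Gamma}=0$, and $\iota$ acts as $-1$ on $H^1(\mO_C)$. It follows that
\begin{displaymath}
\bar{\eta}=\mathrm{pr}_1^*\,\theta+\mathrm{pr}_2^*\,\theta \qquad \textrm{for some } \theta \in H^1(\mO_C) \otimes \bV^{\Pi} \otimes \bV^{\Pi}=H^1(F_0 \otimes F_0).
\end{displaymath}
Then $2\theta=\bar{\eta}|_{\Delta}$ is the image of $\txi$ in $H^1(F \otimes F)$, so it lies in $H^1(\mH)$. By Lemma \ref{hankel} the projection $F_0 \otimes F_0 \longrightarrow \mH'$ is injective. It is split, both bundles being polystable of degree $0$. Hence $\theta=0$ and $\bar{\eta}=0$.

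By (\ref{seqGamma}), $\eta$ is the coboundary of a section $\sigma$ of $\iota^*F \otimes F$, and so
\begin{equation} \label{xisigma}
\txi=\partial(\sigma|_W).
\end{equation}
The $\mH'$-component of $\txi$ is zero. So the $\mH'$-component of $\sigma|_W$ is the restriction of some $Q \in H^0(\mH')$. This proves $(1)$.

For $(2)$, regard $\sigma$ as a map $F^* \longrightarrow \iota^*F$ of semistable bundles of degree $0$. If it is not an isomorphism, its kernel is $U_0 \otimes H^{-1}$ for a non-zero subbundle $U_0 \subset U$ of slope $2$. By (\ref{xisigma}), the image of $\txi$ in $H^1(K^{-1} \otimes U^* \otimes U_0^*)$ is zero. So $\xi$ splits over $U_0$, contradicting Proposition \ref{nondeg}.
\end{proof}
Let us express such sections in terms of $\rho$. The preimage of $\Gamma$ in $\tC \times \tC$ is the disjoint union of the graphs $\{(\tau z,z)\}$, for $\tau \in \tPi \setminus \Pi$. Any $\sigma \in H^0(\iota^*F \otimes F)$ is parallel, so on the graph of $\tau$ it is a constant tensor $\sigma_{\tau} \in \bV \otimes \bV$. These tensors satisfy
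\begin{equation} \label{equivariance}
\sigma_{\gamma\tau\delta^{-1}}=(\rho(\gamma) \otimes \rho(\delta)) \, \sigma_{\tau} \qquad (\gamma,\delta \in \Pi).
\end{equation}
In the same way $Q$ pulls back to a constant tensor on $\tC$. Evaluating condition $(1)$ at the fixed point of an involution, we get
\begin{equation} \label{congruence}
\sigma_{\tau}-Q \in \bH \qquad \textrm{for every involution } \tau \in \tPi.
\end{equation}

\subsection{The exceptional pairs}
When $a=2$, the group $PGL(2)$ acts on $\bV$ as the special orthogonal group of the quadratic form
\begin{displaymath}
q(v_0e_0+v_1e_1+v_2e_2)=v_1^2-v_0v_2.
\end{displaymath}
Using $q$, we identify $\bV \otimes \bV$ with $\mathrm{End}(\bV)$. Then $\bH$ is the space of self-adjoint operators of trace zero, and the involutions of $\bP^1$ correspond to the self-adjoint operators of square $1$ and trace $-1$. Moreover, for a unique $\alpha \in \mathrm{Pic}^0(C)$ we have
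\begin{equation} \label{alpha}
L \cong -K_{X/C}+\pi^*(H^g \otimes \alpha^{-1}), \qquad F \cong \ad E \otimes \alpha, \qquad \rho=\chi \cdot \brho,
\end{equation}
where $\ad E=\pi_*(-K_{X/C})$ and $\chi$ is the unitary character of $\alpha$.
\begin{proposition} \label{hyp}
If $C$ is hyperelliptic and $L$ is not normally generated, then $(X,L)$ is exceptional.
\end{proposition}
\begin{proof}
Let $\sigma$ and $Q$ be as in Lemma \ref{sigma}. Let $\tau \in \tPi$ be any involution. Since the elements $\tau_i\tau$ generate $\Pi$, there is an involution $\tau'$ such that $\gamma=\tau'\tau$ satisfies $\brho(\gamma) \neq 1$. Take any such $\tau'$, and a basis adapted to $\gamma$.

\smallskip
\noindent \emph{Step 1: $a=2$.} We have $\gamma\tau\gamma=\tau$, so (\ref{equivariance}) shows that $\sigma_{\tau}$ is fixed by $\rho(\gamma) \otimes \rho(\gamma)^{-1}$. Thus
\begin{displaymath}
\sigma_{\tau}=\sum_{\lambda}\sigma^{\lambda}, \qquad \sigma^{\lambda} \in \bV^{\lambda} \otimes \bV^{\lambda},
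\end{displaymath}
where $\lambda$ runs over the eigenvalues of $\rho(\gamma)$. Since $\sigma_{\tau}$ is non-degenerate, each $\sigma^{\lambda}$ has rank $\dim \bV^{\lambda}$.

All the elements $\gamma^n\tau$ are involutions. By (\ref{equivariance}) and (\ref{congruence}),
\begin{displaymath}
\sum_{\lambda}\lambda^n\sigma^{\lambda}-Q \in \bH \qquad \textrm{for all } n \in \mathbb{Z}.
\end{displaymath}
By the linear independence of characters, $\sigma^{\lambda} \in \bH$ for every $\lambda \neq 1$. Lemma \ref{hankel} then gives $\bV^{\lambda} \subset \langle e_0,e_a \rangle$ for every $\lambda \neq 1$. So $\lambda_1= \cdots =\lambda_{a-1}=1$. Consecutive eigenvalues are distinct, hence $a=2$. Furthermore $\bV^1=\bC e_1$, and
\begin{equation} \label{diagonal}
\sigma_{\tau}=c_0 \, e_0 \otimes e_0+c_1 \, e_1 \otimes e_1+c_2 \, e_2 \otimes e_2, \qquad c_0c_1c_2 \neq 0.
\end{equation}

\smallskip
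\noindent \emph{Step 2: $\sigma_{\tau}$ is a fixed multiple of an involution of $\bP^1$.} By (\ref{diagonal}), the operator $\sigma_{\tau}$ is self-adjoint, preserves the line $\bC e_1$, and interchanges the lines $\bC e_0$ and $\bC e_2$. Its eigenvalue $t \neq 0$ on $e_1$ equals its trace. By (\ref{congruence}) we have $t=\tr Q$, so $t$ does not depend on $\tau$.

The square $\sigma_{\tau}^2$ acts as $t^2$ on $e_1$, and as a scalar on $\langle e_0,e_2 \rangle$. Suppose that $\sigma_{\tau}^2 \neq t^2$. Then the axis $\bC e_1$ of the rotation $\brho(\tau'\tau)$ is the unique $1$-dimensional eigenspace of $\sigma_{\tau}^2$, so it does not depend on $\tau'$. Hence all of $\brho(\Pi)$ fixes the vector $e_1$. The stabilizer of $e_1$ in $SO(q)$ preserves the line $\bC e_0$, so $\brho(\Pi)$ has a fixed point on $\bP^1$. This is impossible.

Therefore $R_{\tau}:=-\sigma_{\tau}/t$ is self-adjoint, with square $1$ and trace $-1$. It is an involution of $\bP^1$.

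\smallskip
\noindent \emph{Step 3: conclusion.} For any two involutions $\tau,\tau' \in \tPi$, relation (\ref{equivariance}) gives $\sigma_{\tau'}=\rho(\tau'\tau)\,\sigma_{\tau}$. With the notation of (\ref{alpha}), this reads
\begin{displaymath}
\chi(\tau'\tau)\,\brho(\tau'\tau)=R_{\tau'}R_{\tau}.
\end{displaymath}
The only scalar in $SO(q)$ is $1$. Hence $\chi$ is trivial, and $L \cong -K_{X/C}+g\,\pi^*H$.

Moreover $R_{\tau_1} \cdots R_{\tau_{2g+2}}=\brho(\tau_1\tau_2) \cdots \brho(\tau_{2g+1}\tau_{2g+2})=1$, so $\tau_i \mapsto R_{\tau_i}$ extends $\brho$ to $\tPi$. The group $\tPi/\Pi$ then acts on $X=(\tC \times \bP^1)/\Pi$ by an involution lifting $\iota$. On the fibre over the $i$-th Weierstrass point it acts as $R_{\tau_i} \neq 1$. So it has finitely many fixed points.
\end{proof}
\begin{proposition} \label{converse}
If $(X,L)$ is exceptional, then $L$ is not normally generated.
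\end{proposition}
\begin{proof}
Here $a=2$, $F=\ad E$ and $\rho=\brho$. The lift of $\iota$ acts on the relative tangent bundle. It induces an isomorphism $F \longrightarrow \iota^*F$, which we regard, by means of $q$, as a section $\sigma$ of $\iota^*F \otimes F$.

At a Weierstrass point $w$, the operator $\sigma(w)$ comes from a non-trivial involution of the fibre. So it is self-adjoint of trace $-1$, and $\sigma(w)+\frac{1}{3}\mathrm{id} \in \mH_w$. As $\mathrm{id}$ is a global section of $F \otimes F$, the class $\partial(\sigma|_W)$ belongs to $H^1(\mH(-W))$. By (\ref{seqGamma}) it comes from $H^1((F \boxtimes F)(-\Gamma))$. In view of $(*)$, it remains to show that it is non-zero.

If it were zero, then $\sigma|_W$ would be the restriction of a global section of $F \otimes F$. The invertible operator $\sigma_{\tau}$ would then be the same for all involutions $\tau \in \tPi$. By (\ref{equivariance}) the representation $\brho$ would be trivial, a contradiction.
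\end{proof}
The proof of Theorem \ref{boundary} is complete.

\part{Adjoint bundles} \label{part:adjoint}

\section{Mukai's bound} \label{sec:mukai}
We now drop the assumptions (\ref{setting}).
\begin{lemma} \label{parity}
Suppose that $C$ is hyperelliptic and that $\iota$ lifts to an involution $j$ of $X=\bP(E)$ with finitely many fixed points. Then $\deg E$ is even.
\end{lemma}
\begin{proof}
A general member $\Sigma$ of a very ample linear system of fibre degree $1$ is a section of $\pi$ which avoids the fixed points of $j$. We have $j(\Sigma) \neq \Sigma$, since otherwise the point of $\Sigma$ over a Weierstrass point would be fixed. The involution $j$ acts freely on the finite set $\Sigma \cap j(\Sigma)$ and preserves intersection multiplicities, so $\Sigma \cdot j(\Sigma)$ is even.

On the other hand $j$ fixes the classes $f$ and $K_X$, so it acts trivially on numerical classes. Hence $\Sigma^2$ is even. The self-intersection of any section is congruent to $\deg E$ modulo $2$.
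\end{proof}
For an elliptic base we use the following result, written in our notation.
\begin{theorem}[Homma] \label{homma}
Let $g=1$ and let $E$ be stable of odd degree. A line bundle $L \equiv ah+bf$ with $a \geq 1$, $2b \geq 3$ and $b+a/2 \geq 3$ is normally generated.
\end{theorem}
\begin{proof}
See \cite{Ho82}, and also \cite{GP96}.
\end{proof}
\begin{theorem} \label{mukai}
Let $X=\bP(E)$ be any geometrically ruled surface. If $A_1, \ldots, A_4$ are ample and $B$ is nef, then $L=K_X+A_1+ \cdots +A_4+B$ is normally generated.
\end{theorem}
\begin{proof}
For a divisor $D \equiv y\,c_1(\mO_X(1))+zf$, put
\begin{displaymath}
m(D)=y\,\mu^-(E)+z.
\end{displaymath}
This function is additive, and $m(D)=\mu^-(\pi_*\mO_X(D))$ when $y \geq 0$. The divisor $D$ is ample if and only if $y>0$ and $m(D)>0$; see \cite[V.2.20 and V.2.21]{Ha77}. In particular $m(B) \geq 0$, and $L$ has degree $a \geq 2$ on the fibres. Moreover
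\begin{displaymath}
m(K_X)=2g-2+\deg E-2\mu^-(E) \geq 2g-2.
\end{displaymath}

The number $\mu^-(E)$ is an integer, unless $E$ is stable of odd degree, in which case it is half an integer. So $m(A_i) \geq 1$ in the former case, and $m(A_i) \geq 1/2$ in the latter. Hence $m(L) \geq 2g$, and equality is possible only if $E$ is stable of odd degree.

If $m(L)>2g$, then $L$ is normally generated by Theorem \ref{butler} and the splitting of (\ref{CG}). If $m(L)=2g$, then $g \geq 1$ and $L \equiv ah+2gf$. For $g=1$ we apply Theorem \ref{homma}. For $g \geq 2$, the pair $(X,L)$ is not exceptional by Lemma \ref{parity}, and we apply Theorem \ref{boundary}.
\end{proof}
\begin{remark} \label{sharp}
Three ample divisors do not suffice, for any $g \geq 1$. Let $x \in C$ and let $E$ be a non-split extension of $\mO_C(x)$ by $\mO_C$. Then $E$ is stable of degree $1$, and $\mO_X(1)=\mO_X(A)$ for an ample section $A$ with normal bundle $\mO_C(x)$. The restriction of $K_X+3A$ to $A$ is $K(2x)$, which is not very ample.
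\end{remark}

\section{Existence of exceptional pairs} \label{sec:examples}
\begin{theorem} \label{examples}
Let $C$ be any hyperelliptic curve of genus $g \geq 2$. There is an exceptional pair $(X,L)$ over $C$ with $E$ stable. For such a pair, $N=L-K_X$ satisfies $N^2=16$ and $ND \geq 4$ for every curve $D \subset X$, and $L$ is very ample but not normally generated.
\end{theorem}
\begin{proof}
Let $u_1,u_2,u_3 \in PU(2)$ be the involutions $x \mapsto -x$, $x \mapsto 1/x$, $x \mapsto -1/x$. Define a representation of $\tPi$ by
\begin{displaymath}
\tau_1,\tau_2 \mapsto u_1, \qquad \tau_3,\tau_4 \mapsto u_2, \qquad \tau_5, \ldots, \tau_{2g+2} \mapsto u_3.
\end{displaymath}
The image of $\Pi$ is the Klein group $\{1,u_1,u_2,u_3\}$, which has no fixed point on $\bP^1$. By \cite{NS65}, the surface $X=(\tC \times \bP^1)/\Pi$ is the projectivization of a stable bundle $E$. The group $\tPi/\Pi$ acts non-trivially on each Weierstrass fibre. So $(X,L)$ is exceptional for $L=-K_{X/C}+g\,\pi^*H$.

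For any exceptional pair with $E$ stable, $L$ is not normally generated by Proposition \ref{converse}. We have $N \equiv 4h+2f$, so $N^2=16$. An irreducible curve $D \equiv yh+zf$ has $ND=2y+4z$. Here $y$ and $z$ are non-negative integers, because $\deg E$ is even, and $y \geq 2$ if $z=0$ (Lemma \ref{basic}). Hence $ND \geq 4$.

By Reider's theorem \cite{Rei88}, if $N$ is nef with $N^2 \geq 10$ and $K_X+N$ is not very ample, then some non-zero effective divisor has degree at most $2$ with respect to $N$. So $L$ is very ample.
\end{proof}

\end{document}
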